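# Prime separation beyond countable generation and polynomial identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimprič proved in 2021 that, over a commutative ring $R$, every semiprime submodule of $R^n$ is an intersection of prime submodules. This is now known for all modules over several classes of rings, and it is known to fail in general. We prove one theorem that contains the four criteria obtained in 2026 and covers new classes. These include countably generated centralizing extensions of left Noetherian, simple or PI rings, all subrings of countably generated algebras, and all rings with fewer than $2^{\aleph_0}$ non-PI primes. Three counterexamples show that no hypothesis can be dropped and that the cardinal bound is optimal. In particular, the property does not pass from $A$ to $A[t]$.

## 1. Introduction

Rings and subrings are unital, modules are left modules, and "ideal" means two-sided ideal. A product of subsets denotes the additive span of the products of their elements. For an ideal $I$ and a module $M$, put $M[I]=\{y\in M: Iy=0\}$.

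A module $M$ is *semiprime* if $IM\cap M[I]=0$ for every ideal $I$. It is *prime* if $M\ne0$ and $M[I]\neq0$ implies $IM=0$. A submodule $N\subseteq M$ is called semiprime or prime if $M/N$ is such a module. For submodules of $R^n$ and for left ideals these are the notions of [C1]; see [C3, §2].

Call $R$ **separating** if every semiprime submodule of every $R$-module is an intersection of prime submodules. Equivalently, every nonzero element of a semiprime module *survives*, meaning that it has nonzero image in some prime quotient.

### Known results

For commutative $R$, the intersection theorem was proved for $R^n$ by Cimprič [C1], for finitely generated modules by Aryapoor [A], and for all modules by Cimprič [C2]. The strongest earlier results, also due to Cimprič, say that $R$ is separating in each of the following cases.

* **(i)** $R$ has ACC on semiprime ideals [C3, Theorem A].
* **(ii)** Every ideal $RaR$ is finitely generated as a left ideal [C3, Theorem A].
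* **(iii)** $R$ is a PI ring [C3, Theorem C].
* **(iv)** $R$ is a countably generated algebra over a commutative ring [C4, Theorem 1.2].

Hansen [H, Lemma 2.1] had treated one-sided ideals of weakly regular rings. On the negative side, a free algebra on uncountably many generators over a field has a semiprime left ideal that is not an intersection of prime left ideals [C4, Theorem 1.1].

### New results

For a prime ideal $P$ and a subset $W\subseteq R$, let $\operatorname{rk}_P W$ be the dimension of the span of the image of $W$ over the extended centroid of $R/P$. Call a subset of $\operatorname{Spec}R$ **small** if it is covered by fewer than $2^{\aleph_0}$ subspaces that are Noetherian in the Zariski topology.

**Theorem A.** *Let $R$ be generated by subrings $S$ and $T$ that commute with each other elementwise. Assume:*

* **(F)** *For every $a\in R$, the left $S$-module $SaS$ is finitely generated.*
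* **(C)** *The ring $T$ is generated by subsets $W_0,W_1,W_2,\dots$ such that*
$$\{P\in\operatorname{Spec}R:\ \operatorname{rk}_PW_n=\infty\text{ for some }n\}\quad\text{is small.}$$

*Then $R$ is separating.*

There is no restriction on the cardinalities of $S$ or of the $W_n$. Each of (i)–(iv) is a special case:

* For (ii), take $S=R$ and $T=\mathbb Z1$.
* For (i) and (iii), take $S=\mathbb Z1$ and $T=W_n=R$. In case (i) the whole spectrum is Noetherian. In case (iii) all ranks are finite.
* For (iv), take $S=\mathbb Z1$ and $T=R$. Let $W_0$ consist of the scalars, and let the other $W_n$ be single generators.

Proposition 5 below is a slight extension that also contains Hansen's case.

**Corollary B.** *A ring $R$ is separating in each of the following cases.*

1. *$R$ is generated by its centre, a subring $S$, and countably many elements commuting with $S$, where $S$ is left Noetherian, or simple, or has only PI prime factor rings.*
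2. *$R$ is a subring of a ring generated by a PI subring $\Pi$ and countably many elements commuting with $\Pi$. In particular, this covers every subring of a countably generated algebra over a commutative ring.*
3. *$R/P$ is PI for all but fewer than $2^{\aleph_0}$ prime ideals $P$. The PI degrees need not be bounded.*

Part (1) applies, for example, to the group ring $S[G]$ whenever $G/Z(G)$ is countable.

These classes go beyond (i)–(iv). Consider $\Delta\langle x_1,x_2,\dots\rangle$, where $\Delta$ is a division ring of uncountable dimension over its centre. Consider also the ring of elements of $\mathbb R\langle x_1,x_2,\dots\rangle$ with rational constant term. Both are separating by Corollary B. Both are non-PI domains that are not countably generated over their centres. In both, setting $x_1,\dots,x_n$ equal to zero gives a strictly increasing chain of primes. Finally, no finitely generated left ideal inside $Rx_1R$ contains all the $x_1x_n$.

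**Corollary C.**

1. *Let $S\ne0$ be as in Corollary B(1). The free ring $S\langle X\rangle$, with variables commuting with $S$, is separating if and only if $X$ is countable.*
2. *Let $R$ be a Jacobson ring whose prime factor rings are all PI. Then every semiprime submodule of a finitely generated $R$-module is an intersection of maximal submodules.*

Part (1) was known for commutative $S$ [C4], and part (2) for PI rings [C3].

Theorem A is a sufficient condition, and we do not claim that it is necessary. However, none of its hypotheses can be omitted.

**Theorem D.** *In each of the following classes there is a ring $R$ with a semiprime left ideal that is not an intersection of prime left ideals.*

1. *Rings with exactly $2^{\aleph_0}$ prime ideals, all of whose prime factor rings are countable and Noetherian.*
2. *Polynomial rings $R=A[t]$ with $A$ biregular, meaning that every $AaA$ is generated by a central idempotent.*
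3. *Rings $R=ST$ satisfying* (F), *where $S=\mathbb Q[[x]]$ and $T$ is a countable subring, and in which every left ideal is countably generated.*

By (1), "fewer than $2^{\aleph_0}$" cannot be replaced by "at most $2^{\aleph_0}$", and the sets $W_n$ cannot be allowed to depend on $P$. Nor can "PI" be replaced by "Noetherian" in Corollary B(3).

By (2), it is not enough to assume (F) for $a\in S$. Since biregular rings satisfy (ii), being separating does not pass to polynomial rings.

By (3), the commutation of $S$ and $T$ cannot be dropped, and "finitely generated" in (ii) cannot be weakened to "countably generated".

### Method and standard facts

From [C4] we take the strategy of building a prime quotient over a countable subring and transferring it by finite tests and compactness. There are three new ingredients. A perfect-set argument forces finite rank in the countable quotient (Lemma 2). A finite test for $S$-bimodules replaces the test for elements (Lemma 3). A survival criterion avoids having to prove that the transferred module is prime (Lemma 1).

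We use the following facts about a prime ring $A$ with extended centroid $Z$ and central closure $AZ$. See [BMM, Chapter 2] for the first two and [MR, §13.6] for the third.

**(Z1)** $Z$ is a field containing the centre of $A$, and $AZ$ is a prime $Z$-algebra. For each $q\in AZ$ there is a nonzero ideal $I$ of $A$ with $Iq\subseteq A$. Every bimodule map from a nonzero ideal of $A$ to $A$ is multiplication by an element of $Z$.

**(Z2)** Elements $a_1,\dots,a_d\in A$ are $Z$-dependent if and only if the Capelli polynomial
$$c_d(a;x)=\sum_{\sigma\in\mathfrak S_d}\operatorname{sgn}(\sigma)\,a_{\sigma(1)}x_1a_{\sigma(2)}\cdots x_{d-1}a_{\sigma(d)}$$
vanishes for all $x_i\in A$.

**(Z3)** (Posner's theorem.) If $A$ satisfies a monic polynomial identity of degree $g$, then $A$ spans a space of dimension at most $g^2$ over the fraction field of its centre.

For $W\subseteq R$, let $I_d(W)$ be the ideal generated by all $c_d(a;x)$ with $a_i\in W$ and $x_i\in R$. By (Z2),
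$$\operatorname{rk}_PW<d\iff I_d(W)\subseteq P.\tag{1}$$

## 2. Three lemmas

**Lemma 1.** *Let $\mathcal F$ be a nonempty family of nonzero finitely generated submodules of an $R$-module $M$. Suppose that, whenever $L\in\mathcal F$ and $a\in R$ satisfies $aM\ne0$, the submodule $RaL$ contains a member of $\mathcal F$. Then $M$ has a prime quotient in which every member of $\mathcal F$ has nonzero image.*

*Proof.* By finite generation and Zorn's lemma, there is a submodule $K$ maximal among those containing no member of $\mathcal F$. Suppose an ideal $I$ kills a nonzero submodule $H/K$ of $M/K$. By maximality, $H$ contains some $L\in\mathcal F$. For $a\in I$ we have $RaL\subseteq K$, which forces $aM=0$. Hence $M/K$ is prime. ∎

We will use semiprimeness only through the following condition on an element $m\in M$:
$$Rm\cap IM\cap M[I]=0\quad\text{for every ideal }I.\tag{$*$}$$

**Lemma 2.** *Let $m\in M$ satisfy $(*)$. Let $L\subseteq Rm$ be a nonzero submodule, none of whose submodules is a prime module. Let $D_0,D_1,\dots$ be ideals such that the set $Y$ of primes containing no $D_j$ is small. Then $L[D_j]\ne0$ for some $j$.*

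*Proof.* Suppose $L[D_j]=0$ for all $j$. Call $(H,x)$ a *pair* if $H$ is a nonzero submodule of $L$, $x\in R$, and $H[RxR]=0$.

Let $(H,x)$ be a pair and $D$ an ideal with $H[D]=0$. Then $(RxR)D(RxR)H\ne0$, so some $x'\in xDx$ satisfies $x'H\ne0$. Put $H'=Rx'H\subseteq H$. By $(*)$, $(H',x')$ is a pair. We call it a *refinement of $(H,x)$ by $D$*.

We define pairs $(H_s,x_s)$ for finite binary strings $s$, starting from $(L,1)$. Let $s$ have length $j$. Since $H_s$ is not prime, there is an ideal $B_s$ with $H_s[B_s]\ne0$ and $B_sH_s\ne0$. Choose

* $(H_{s0},x_{s0})$ to be a refinement of $(H_s[B_s],x_s)$ by $D_j$;
* $(H_{s1},x_{s1})$ to be a refinement of $(B_sH_s,x_s)$ by $D_jB_s$.

The second choice is possible because $(B_sH_s)[B_s]=0$ by $(*)$, and hence $(B_sH_s)[D_jB_s]=0$.

For $f\in\{0,1\}^{\mathbb N}$, write $f|j$ for the initial segment of length $j$. By the definition of a pair, the ideal $\bigcup_j\operatorname{Ann}(H_{f|j})$ contains no $x_{f|j}$. Enlarge it to an ideal $P_f$ that is maximal among those containing no $x_{f|j}$.

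The usual $m$-sequence argument shows that $P_f$ is prime. Indeed, two ideals properly containing $P_f$ both contain $x_{f|j}$ for large $j$, so their product contains $x_{f|(j+1)}$. Since $x_{f|(j+1)}\in D_j$, we have $P_f\in Y$. Moreover,
$$B_s\subseteq P_f\ \text{ if $f$ extends }s0,\qquad B_s\not\subseteq P_f\ \text{ if $f$ extends }s1.\tag{2}$$

Let $Y'$ be a Noetherian subspace of $\operatorname{Spec}R$. We claim that $\Phi_1=\{f:P_f\in Y'\}$ is countable. For any uncountable $\Phi\subseteq\{0,1\}^{\mathbb N}$, there is a string $s$ such that both $s0$ and $s1$ have uncountably many extensions in $\Phi$. Otherwise the strings with uncountably many extensions would form a single branch, and $\Phi$ would be countable.

If $\Phi_1$ were uncountable, we could choose such a string $s_i$ for $\Phi_i$ recursively, letting $\Phi_{i+1}$ consist of the members of $\Phi_i$ that extend $s_i0$. By (2), the closed subsets
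$$\{P\in Y':P\supseteq B_{s_1}+\dots+B_{s_i}\}$$
of $Y'$ would then decrease strictly. This proves the claim.

Since $Y$ is small, $\{0,1\}^{\mathbb N}$ is now a union of fewer than $2^{\aleph_0}$ countable sets. This is impossible. ∎

**Lemma 3.** *Let $A=SW$ be a ring, where $S$ is a subring and $W$ is a multiplicative submonoid commuting elementwise with $S$. Let $V$ be a faithful prime $A$-module, so that $A$ is prime, and let $p\in V$. Suppose $W'\subseteq W$ spans a finite-dimensional space $U$ over the extended centroid $Z$ of $A$.*

*Then there is a finite set $F\subseteq W$ such that, for all $a,r\in SW'$,*
$$a\neq0\ \text{ and }\ rSp\ne0\quad\Longrightarrow\quad aSwrSp\ne0\ \text{ for some }w\in F.$$

*Proof.* **Extending scalars.** Let $E$ be the injective hull of $V$. For a nonzero ideal $I$ of $A$ we have $E[I]\cap V=0$, so $E[I]=0$.

Given $q\in AZ$ and $y\in E$, choose a nonzero ideal $I$ with $Iq\subseteq A$. By injectivity, there is an element $q\cdot y\in E$ with $i(q\cdot y)=(iq)y$ for all $i\in I$. It is unique and independent of $I$, because no nonzero ideal kills a nonzero element of $E$. For the same reason, the module axioms can be checked after multiplying by a suitable nonzero ideal. For example, if also $I'q'\subseteq A$, then $I'I$ kills $q\cdot(q'\cdot y)-(qq')\cdot y$. Thus $E$ is an $AZ$-module.

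**Ideals of $S$.** If $I$ is a nonzero ideal of $S$, then $AI=IA=IW$ is a nonzero ideal of $A$. Hence $I$ kills no nonzero element of $E$ or of $AZ$. In particular, $S$ is prime.

Every $S$-bimodule map $f:I\to S$ is multiplication by an element of $Z$. To see this, extend $f$ to $IW$ by $\sum i_kw_k\mapsto\sum f(i_k)w_k$. This is well defined, because
$$j\sum f(i_k)w_k=f(j)\sum i_kw_k\qquad(j\in I).$$
The extension is an $A$-bimodule map, so (Z1) applies.

**Claim.** For each $a\in SW'$ there are a finite set $\Lambda_a\subseteq U$ and a nonzero ideal $I_a$ of $S$ with
$$I_a\Lambda_a\subseteq SaS\subseteq S\Lambda_a.\tag{3}$$

We use elimination in the style of Martindale. Write $a=\sum_{i=1}^\ell s_iw_i$ with $s_i\in S$ and $w_i\in W'$. Let $B\subseteq S^\ell$ be the sub-bimodule generated by $(s_1,\dots,s_\ell)$. Choose a minimal set $J$ of coordinates such that the projection $B\to S^J$ is injective.

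For $j\in J$, let $B_j$ consist of the elements of $B$ that vanish on $J\setminus\{j\}$. By minimality $B_j\neq0$, and the $j$-th coordinate maps $B_j$ isomorphically onto a nonzero ideal $I_j$ of $S$. By the preceding paragraph, $B_j=I_jz_j$ for some $z_j\in Z^\ell$ whose $j$-th coordinate is $1$ and whose other $J$-coordinates are $0$.

Put $I_a=\bigcap_{j\in J}I_j\ne0$, with $I_a=S$ if $J$ is empty. For $b\in B$ and $u\in I_a$, the element $ub-\sum_{j\in J}ub_jz_j$ lies in $B$ and vanishes on $J$. It is therefore zero. As $u$ is arbitrary, $b=\sum_{j\in J} b_jz_j$.

The map $(b_i)\mapsto\sum b_iw_i$ sends $B$ onto $SaS$ and sends each $z_j$ into $U$. Taking $\Lambda_a$ to be the set of images of the $z_j$ proves the claim.

**The finite test.** The elements of $U$ and $W$ commute with $S$. Hence (3) gives, for $a,r\in SW'$ and $w\in W$,
$$I_aI_r\,\Lambda_aw\Lambda_r\,p\ \subseteq\ SaSwrSp\ \subseteq\ S\,\Lambda_aw\Lambda_r\,p .$$
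Since $I_aI_r\neq0$, it follows that
$$aSwrSp=0\iff\Lambda_aw\Lambda_rp=0.\tag{4}$$

Consider the $Z$-linear maps
$$\varphi_w:U\otimes_ZU\to E,\qquad \lambda\otimes\mu\mapsto\lambda w\mu p\qquad(w\in W).$$
Their domain is finite-dimensional. So there is a finite $F\subseteq W$ with $\bigcap_{w\in F}\ker\varphi_w=\bigcap_{w\in W}\ker\varphi_w$.

If $aSwrSp=0$ for all $w\in F$, then by (4) the same holds for all $w\in W$. Thus $a$ kills the submodule $ArSp$ of $V$. Since $V$ is faithful and prime, $a=0$ or $rSp=0$. ∎

## 3. Proof of Theorem A

Every element of a semiprime module satisfies $(*)$, so it suffices to prove the following.

**Proposition 4.** *Let $R$ satisfy the hypotheses of Theorem A, and let $M$ be any $R$-module. Every nonzero $m\in M$ satisfying $(*)$ survives.*

*Proof.* Replace $W_n$ by the set of products of at most $n$ elements of $W_0\cup\dots\cup W_n$, including the empty product. Finite rank is preserved by finite unions and products, so (C) still holds. Now the $W_n$ increase, their union $W$ is a monoid, and $R=\bigcup_nSW_n$.

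**Step 1: a dichotomy.** Suppose first that some submodule $L\subseteq Rm$ is a prime module. Here we follow the separation lemma of [C3]. Put $P=\operatorname{Ann}L$. By $(*)$, $L\cap PM=0$. Choose a submodule $K\supseteq PM$ maximal with $K\cap L=0$. Every nonzero submodule of $M/K$ meets the copy of $L$, so its annihilator is $P$. Thus $M/K$ is prime and $m\notin K$.

From now on, assume that there is no such $L$. Apply Lemma 2 with $D_j=I_{j+1}(W_n)$. Its smallness hypothesis follows from (1) and (C). We obtain:

> **(†)** For every $n$ and every nonzero $y\in Rm$, there are $d$ and a nonzero $y'\in Ry$ with $I_d(W_n)y'=0$.

**Step 2: a countable model.** Let $\mathfrak A$ be the two-sorted structure $(R,M)$ with its ring and module operations, a constant for $m$, and predicates for $S$ and each $W_n$. The language is countable. By the Löwenheim–Skolem theorem, $\mathfrak A$ has a countable elementary substructure $\mathfrak A^0=(R^0,M^0)$. Write $S^0,W_n^0,W^0$ for the intersections of $S,W_n,W$ with $R^0$.

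Elementarity gives three facts.

* $R^0=S^0W^0$.
* Condition $(*)$ holds in $\mathfrak A^0$. Indeed, it says for each $k$ that if $y\in Rm$, $y=\sum_{i=1}^ka_iy_i$, and $a_iRy=0$ for all $i$, then $y=0$. Each of these statements is first order.
* Condition (†) holds in $\mathfrak A^0$, with the Capelli ideals formed in $R^0$. Indeed, given $n$ and a nonzero $y\in R^0m$, first choose $d$ in $\mathfrak A$. For this $d$, the existence of $y'$ is a first-order statement about $y$.

**Step 3: a prime quotient of the countable model.** We adapt the countable construction of [C4]. List $R^0$ as $a_0,a_1,\dots$, with every element occurring infinitely often. Put $y_0=m$. Given $y_j\ne0$, choose a nonzero $y_j'\in a_jR^0y_j$ if there is one, and put $y_j'=y_j$ otherwise. Then use (†) to choose a nonzero $y_{j+1}\in R^0y_j'$ killed by some $I_d(W_j^0)$.

The ideals $\operatorname{Ann}_{R^0}(R^0y_j)$ increase. Let $P^0$ be their union. No $y_j$ lies in $P^0M^0$, since otherwise $y_k\in\operatorname{Ann}_{R^0}(R^0y_k)M^0$ for large $k$, contrary to $(*)$.

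Let $a\in R^0\setminus P^0$ and let $j$ be given. Choose $k\ge j$ with $a_k=a$. Then $aR^0y_k\ne0$, so $y_{k+1}\in R^0aR^0y_j$. Thus Lemma 1 applies to the images of the modules $R^0y_j$ in $M^0/P^0M^0$. It gives a prime submodule $K^0\supseteq P^0M^0$ of $M^0$ with $m\notin K^0$.

Put $V=M^0/K^0$. By (1), every $W_n^0$ has finite rank modulo the prime ideal $\operatorname{Ann}V\supseteq P^0$. Apply Lemma 3 to $R^0/\operatorname{Ann}V$ and $p=m+K^0$. We obtain finite sets $F_n\subseteq W^0$ with the following property.

> **(‡)** Suppose $a,r\in S^0W_n^0$, $aM^0\not\subseteq K^0$ and $rS^0m\not\subseteq K^0$. Then $aswrs'm\notin K^0$ for some $w\in F_n$ and $s,s'\in S^0$.

Fix $n$ and a bound on the number of summands in $a$ and $r$. Then (‡) is a first-order statement about $(\mathfrak A^0,K^0)$ with the elements of $F_n$ as parameters.

**Step 4: transfer.** Take the union of the elementary diagrams of $(\mathfrak A^0,K^0)$ and of $\mathfrak A$, using the same constants for elements of $\mathfrak A^0$. Since $\mathfrak A^0\prec\mathfrak A$, every finite part can be satisfied in $(\mathfrak A^0,K^0)$. By compactness, there is an elementary extension $(\mathfrak A^*,K^*)$ of $(\mathfrak A^0,K^0)$ with $\mathfrak A\prec\mathfrak A^*$. Write $R^*,M^*,S^*$ for the corresponding parts of $\mathfrak A^*$.

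The set $K^*$ is an $R^*$-submodule of $M^*$ avoiding $m$. Hence $K=M\cap K^*$ is an $R$-submodule of $M$ avoiding $m$. Put $\bar M=M/K$ and $\bar m=m+K$, and let
$$\mathcal F=\{RrS\bar m:\ r\in R,\ rS\bar m\ne0\}.$$
This family contains $R\bar m$, and its members are finitely generated by (F). We check the remaining hypothesis of Lemma 1.

Let $L=RrS\bar m\in\mathcal F$, and let $a\in R$ satisfy $a\bar M\ne0$. Choose $n$ with $a,r\in SW_n$. We have $aM^*\not\subseteq K^*$ and $rS^*m\not\subseteq K^*$. By the transferred form of (‡), there are $w\in F_n\subseteq R$ and $s,s'\in S^*$ with
$$aswrs'm\notin K^*.$$

We now use (F) twice, to replace $s$ and $s'$ by elements of $S$.

First, choose finitely many $g_i\in S$ with $aS\subseteq\sum_iSag_i$. By elementarity, $aS^*\subseteq\sum_iS^*ag_i$. Therefore, for some $i$, the element $r'=ag_iwr\in R$ satisfies $r's'm\notin K^*$.

Second, choose finitely many $h_j\in S$ with $r'S\subseteq\sum_jSr'h_j$. The same reasoning gives $r'h_jm\notin K^*$ for some $j$.

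Thus $Rr'S\bar m$ belongs to $\mathcal F$, and it is contained in $RaL$. By Lemma 1, $\bar m$ survives in a prime quotient of $\bar M$. ∎

The next statement includes Hansen's weakly regular rings as the case $H=R$.

**Proposition 5.** *Let $H$ be an ideal of $R$ with $a\in RaRa$ for all $a\in H$. Let $J/H$ be the prime radical of $R/H$. If $R/J$ satisfies the hypotheses of Theorem A, then $R$ is separating.*

*Proof.* Let $m\neq0$ lie in a semiprime module $M$.

Suppose $Hm=0$. The ideal $\operatorname{Ann}(Rm)$ is semiprime, because $I^2m=0$ implies $Im\subseteq IM\cap M[I]=0$. Hence $Jm=0$, and so $Rm\cap JM=0$. It follows that the image of $m$ in the $R/J$-module $M/JM$ is nonzero and satisfies $(*)$. Proposition 4 applies.

Otherwise, replace $m$ by a nonzero multiple $am$ with $a\in H$. Then $m\in Hm$. Let $K$ be a submodule maximal with $m\notin K$. We show that $M/K$ is prime. If an ideal $I$ kills a nonzero submodule of $M/K$, then $Im\subseteq K$. Suppose that $IM\not\subseteq K$. Then $m\in IM+K$, and so
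$$m\in Hm\subseteq(H\cap I)M+K.$$

Any finitely many elements of $H\cap I$ have a common left identity $e\in H\cap I$. Indeed, if $e'$ works for all but the last element $b$, choose a left identity $e''\in H\cap I$ for $(1-e')b$, and put $1-e=(1-e'')(1-e')$. Hence $m-em\in K$ for some $e\in I$. This gives $m\in K$, a contradiction. ∎

## 4. Proofs of the corollaries

We first record an observation. Suppose a prime ring $A$ is generated by a subring $S$ and elements commuting with $S$. Then $S$ is prime, because $(IA)(I'A)=II'A$ for ideals $I,I'$ of $S$. Also, the centre of $S$ is central in $A$. So if $S$ satisfies a monic identity of degree $g$, then $S$ has rank at most $g^2$ in $A$, by (Z3).

*Proof of Corollary B.* (1) Let $T$ be generated by the centre of $R$ and the given countable set. Condition (C) holds with $W_0$ the centre and the other $W_n$ singletons.

Every $a\in R$ lies in a bimodule $St_1+\dots+St_\ell$ with $t_i\in T$. This bimodule is a homomorphic image of $S^\ell$. If $S$ is left Noetherian, (F) follows. If $S$ is simple, the bimodule $S^\ell$ is semisimple. Then $SaS$ is itself a homomorphic image of $S^\ell$, and (F) follows again.

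If all prime factor rings of $S$ are PI, the observation shows that $S$ has finite rank modulo every prime of $R$. Apply Theorem A to the subrings $\mathbb Z1$ and $R$, adding $S$ to the list of the $W_n$.

(2) Let $R'$ be the larger ring. List the words in its countable set of additional generators as $w_0,w_1,\dots$, and put $R'_n=\sum_{i\le n}\Pi w_i$. By the observation, $R'_n$ has rank at most $(n+1)g^2$ modulo every prime of $R'$, where $g$ is the degree of a monic identity of $\Pi$. By (1), some $I_d(R'_n)$ lies in the prime radical of $R'$.

The prime radical of a ring is its set of strongly nilpotent elements. So the prime radical of $R'$ meets $R$ inside the prime radical of $R$. Thus $W_n=R\cap R_n'$ has finite rank modulo every prime of $R$. These sets cover $R$, and Theorem A applies with $S=\mathbb Z1$.

(3) Take $S=\mathbb Z1$ and $T=W_n=R$. Use (Z3) and the fact that points are Noetherian spaces. ∎

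*Proof of Corollary C.* (1) For countable $X$, use Corollary B(1).

Let $X$ be uncountable. Factor rings of separating rings are separating, so we may assume that $S$ is simple, with centre $k$. By [C4, Theorem 1.1], some semiprime $k\langle X\rangle$-module $M$ has a nonzero element $m$ that does not survive.

The ideals of $S\langle X\rangle=S\otimes_kk\langle X\rangle$ are the $S\otimes I$, with $I$ an ideal of $k\langle X\rangle$. It follows that $S\otimes_kM$ is semiprime. Every prime $S\langle X\rangle$-module is also prime over $k\langle X\rangle$, since $I$ and $S\otimes I$ kill the same elements. Hence $1\otimes m$ does not survive.

(2) By Corollary B(3), it suffices to treat a prime submodule $N\subseteq M$. Then $M/N$ is finitely generated over the Jacobson PI ring $R/\operatorname{Ann}(M/N)$. Over such a ring, every prime submodule of a finitely generated module is an intersection of maximal submodules [C3, Theorem C(2)]. ∎

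## 5. Proof of Theorem D

Let $\Omega=\{0,1\}^{\mathbb N}$ be the Cantor space. As in the counterexample of [C4], each prime quotient will meet an obstruction that depends on the quotient. Here the obstructions are indexed by the points of $\Omega$.

**Lemma 6.** *Let $R$ be a ring and $V$ an abelian group. For each $\beta\in\Omega$, let $V_\beta$ be an $R$-module structure on $V$. Suppose that, for all $a\in R$ and $y\in V$, the product $ay$ computed in $V_\beta$ is a locally constant function of $\beta$. Assume:*

* **(a)** *For every clopen $U\subseteq\Omega$, some central $e_U\in R$ acts on $V_\beta$ as $1$ for $\beta\in U$, and as $0$ otherwise.*
* **(b)** *For every $a\in R$, the set of $\beta$ for which $a$ kills a nonzero submodule of $V_\beta$, but does not kill $V_\beta$, is nowhere dense.*
* **(c)** *There is a map $\varepsilon:V\to V$ that is an endomorphism of every $V_\beta$, with $\varepsilon\ne0$ and $\varepsilon^2=0$. For every $\alpha\in\Omega$, some $b_\alpha\in R$ acts on $V_\alpha$ as $\varepsilon$.*

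*Then $R$ has a semiprime left ideal that is not an intersection of prime left ideals.*

*Proof.* Let $M$ be the module of locally constant functions $\Omega\to V$, with $R$ acting at $\beta$ as on $V_\beta$.

We first show that $M$ is semiprime. Suppose $0\ne y=\sum a_iy_i$, where the $a_i$ lie in an ideal $I$ with $Iy=0$. Choose $\beta$ with $y(\beta)\ne0$ outside the finitely many nowhere dense sets given by (b) for the $a_i$. Each $a_i$ kills $Ry(\beta)$, and hence kills $V_\beta$. So $y(\beta)=0$, a contradiction.

Choose $v\in V$ with $m=\varepsilon v\ne0$, and regard $v$ and $m$ as constant functions. Each $b_\alpha v$ agrees with $m$ near $\alpha$. By compactness and (a), $m\in Rv$.

Let $\pi$ be a map from $Rv$ onto a prime module. Each $e_U$ acts on that module as $0$ or $1$. The sets $U$ for which it acts as $1$ form an ultrafilter of clopen sets, so they are the clopen neighbourhoods of some point $\alpha$. Thus $\pi$ kills every function in $Rv$ that vanishes at $\alpha$. By (c),
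$$\pi(m)=b_\alpha\pi(v),\qquad b_\alpha R\,\pi(m)=0 .$$
Primeness forces $\pi(m)=0$.

So $Rv$ is a cyclic semiprime module in which $m\ne0$ does not survive. The left ideal $\{a\in R:av=0\}$ is as required. ∎

### A construction for parts (1) and (2)

Let $B$ be a simple ring and $V\ne0$ a $B$-module, so that $B\subseteq\operatorname{End}_{\mathbb Z}V$. Let $\Gamma$ be a commutative ring with homomorphisms $\iota_n:\Gamma\to B$ for $n\in\mathbb N$. Suppose that, for all $f\in\Gamma$, $c\in B$ and $y\in V$:

* $\iota_n(f)$ commutes with $c$ for all large $n$;
* the sequence $\iota_n(f)y$ is eventually constant.

Denote the eventual value by $\iota_\infty(f)y$. Then $\iota_\infty:\Gamma\to\operatorname{End}_BV$ is a ring homomorphism.

Let $n(\alpha,\beta)$ be the first index at which $\alpha,\beta\in\Omega$ differ, with $n(\alpha,\alpha)=\infty$. Let $A$ be the ring of functions $\Omega\to\operatorname{End}_{\mathbb Z}V$ generated by the constants in $B$, the indicators $e_U$ of clopen sets, and the functions
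$$f_\alpha:\beta\mapsto\iota_{n(\alpha,\beta)}(f)\qquad(f\in\Gamma,\ \alpha\in\Omega).$$
Let $a\in A$ act on $V_\beta$ as $a(\beta)$. The local constancy required in Lemma 6 holds for the generators, and hence for all of $A$. Condition (a) is clear. Also, each $a\in A$ satisfies $a(\beta)\in B$ for all but finitely many $\beta$.

Let $A_\alpha$ be the quotient of $A$ by the ideal of functions vanishing near $\alpha$. It is nonzero. In $A_\alpha$, each $e_U$ is $0$ or $1$, each $f_\beta$ with $\beta\ne\alpha$ equals an element of $B$, and each $f_\alpha$ commutes with $B$. Therefore
$$A_\alpha\text{ is a homomorphic image of }B\otimes_{\mathbb Z}\Gamma.\tag{5}$$
In a prime factor ring of $A$, the central idempotents $e_U$ become $0$ or $1$. So every prime ideal of $A$ comes from exactly one $A_\alpha$.

### Part (1)

Let $K=\bigcup_n\mathbb F_{2^{3^n}}$, and let $\sigma$ be its Frobenius automorphism. Since $\sigma$ has infinite order, the skew Laurent ring $B=K[x^{\pm1};\sigma]$ is simple. It is also countable and Noetherian. Put
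$$\Gamma=\mathbb F_2[z],\qquad \iota_n(z)=x^{3^n},\qquad V=B/B(x^2-1).$$
Let $v\in V$ be the class of $1$. Then $v,xv$ is a $K$-basis of $V$.

Each $c\in B$ commutes with $x^{3^n}$ for large $n$, and then $x^{3^n}cv=cxv$. So the construction applies. Take $R=A$.

The operator $\varepsilon=\iota_\infty(z-1)$ sends $cv$ to $c(x-1)v$. It is nonzero, and $\varepsilon^2=0$ because $(x-1)^2=x^2-1$ in characteristic $2$. So (c) holds with $b_\alpha=(z-1)_\alpha$.

Since $B$ is simple, no nonzero element of $B$ kills a nonzero $B$-submodule of $V$. Thus the sets in (b) are finite, and Lemma 6 applies.

By (5), every prime factor ring of $R$ is an image of $B[z]$, so it is countable and Noetherian. Each $A_\alpha$ is a nonzero countable Noetherian ring, so it has at least one and at most countably many primes. Hence $R$ has exactly $2^{\aleph_0}$ primes.

### Part (2)

Let
$$B=\bigotimes_{n\in\mathbb N}\mathbb Q(x_n)[\partial_n],\qquad D=\bigotimes_{n\in\mathbb N}\mathbb Q(x_n)\subseteq B,$$
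where $\partial_n=d/dx_n$ and the tensor products are over $\mathbb Q$. Each factor of $B$ is simple with centre $\mathbb Q$. Hence $B\otimes_{\mathbb Q}L$ is simple for every field $L\supseteq\mathbb Q$. Also, $B$ is a free right $D$-module on the monomials in the $\partial_n$.

Make $\Lambda=\mathbb Q(t)[\varepsilon]/(\varepsilon^2)$ a $D$-algebra by sending every $x_n$ to $t+\varepsilon$. Put $V=B\otimes_D\Lambda$. The actions of $B$ and $\Lambda$ on $V$ commute, and $\varepsilon V\ne0$ by freeness.

Take $\Gamma=\mathbb Q(s)$ and $\iota_n(f)=f(x_n)$. The construction applies, and $\iota_\infty(f)$ is multiplication by $f(t+\varepsilon)$.

By (5), every $A_\alpha$ is simple. Hence, given $a\in A$, every point of $\Omega$ has a clopen neighbourhood $U$ with either $e_Ua=0$ or $e_U\in AaA$. By compactness, $AaA=Ae_{U'}$ for some clopen $U'$. Thus $A$ is biregular.

Let $R=A[t]$, with $t$ acting on each $V_\beta$ through $\Lambda$. Condition (c) holds with $b_\alpha=s_\alpha-t$.

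A given $a\in R$ acts on $V_\beta$ as an element of $B[t]$ for all but finitely many $\beta$. If that element kills a nonzero submodule $H$, it kills $\mathbb Q(t)H$. This is a nonzero module over the simple ring $B\otimes\mathbb Q(t)$, so the element is zero. Hence (b) holds, and Lemma 6 applies.

### Part (3)

Let $S=\mathbb Q[[x]]$. Extend $d/dx$ to $D=S[t_0,t_1,\dots]$ by $t_i'=t_{i+1}$. Let $B=D[\partial]$ be the corresponding ring of differential operators. Let $R$ be the ring of locally constant functions $\Omega\to B$, with $S$ embedded as constants.

The functions with values in $\mathbb Q[t_0,t_1,\dots][\partial]$ form a countable subring $T$, and $R=ST$. Since $\partial^iS\subseteq\sum_{j\le i}S\partial^j$, every $SaS$ lies in a finitely generated left $S$-module. As $S$ is Noetherian, (F) holds. Moreover, $R$ is a countable union of Noetherian left $S$-modules, so every left ideal of $R$ is countably generated.

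Identify $\beta\in\Omega$ with $\sum_j\beta_jx^j\in S$. Put
$$N=\mathbb Q((x))/\mathbb Q[[x]],\qquad V=N\otimes_{\mathbb Q}\mathbb Q[\varepsilon]/(\varepsilon^2).$$
On $V_\beta$, let $a\in R$ act through $a(\beta)\in B$. Here $S$ and $\partial$ act naturally, $t_0$ acts as $\beta+\varepsilon$, and $t_i$ acts as the derivative $\beta^{(i)}$ for $i\ge1$.

Every element of $V$ is killed by a power of $x$, which gives the local constancy required in Lemma 6. Condition (a) is clear. Condition (c) holds with $b_\alpha=t_0-\alpha$. It remains to check (b).

For a nonzero operator $L=\sum g_i\partial^i\in S[\partial]$, put $e=\min_i(\operatorname{ord}g_i-i)$. Then
$$Lx^j=\chi(j)x^{j+e}+\text{higher terms}\qquad(j\in\mathbb Z).\tag{6}$$
The polynomial $\chi$ is nonzero, being a nontrivial combination of falling factorials of distinct degrees. Taking $j$ very negative shows that $N$ is a faithful $S[\partial]$-module. It is also simple: every nonzero submodule contains $x^{-1}$, whose derivatives span $N$.

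For $f\in D$, let $f(\beta)\in S$ be the result of substituting $t_i=\beta^{(i)}$ for all $i\geq0$. We claim that, for $f\ne0$, the closed set $\{\beta\in\Omega:f(\beta)=0\}$ is nowhere dense.

Suppose instead that some nonzero $f$ vanishes on a nonempty open set $U$. Take such an $f$ of least total degree, say in the variables $t_0,\dots,t_r$. Fix $\beta\in U$. For every large $j$, one of $\beta\pm x^j$ lies in $U$. Taylor's formula then gives
$$L_\beta x^j\in x^{2(j-r)}S,\qquad\text{where } L_\beta=\sum_i\frac{\partial f}{\partial t_i}(\beta)\,\partial^i .$$
By (6), $L_\beta=0$. So all the $\partial f/\partial t_i$ vanish on $U$, and by minimality they are zero. Then $f\in S$, and hence $f=0$. This contradiction proves the claim.

Now let $0\ne b=\sum f_i\partial^i\in B$. Outside a nowhere dense set of $\beta$, the operator $\sum f_i(\beta)\partial^i$ is nonzero. The module $V_\beta$ has two composition factors, $\varepsilon V$ and $V/\varepsilon V$. Each is a copy of $N$ on which $b$ acts as this operator. Since $N$ is faithful, $b$ kills no nonzero submodule of $V_\beta$.

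Every $a\in R$ takes only finitely many values in $B$, so (b) follows. Lemma 6 completes the proof of Theorem D. ∎
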